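\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,multirow,hyperref}

\title[Classifying projection operators]{A short proof of the Weihrauch classification of projection operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\set}[2]{\left\{\,{#1} \,:\, {#2}\,\right\}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Can}{2^{\IN}}
\newcommand{\var}{\varepsilon}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\eProj}{\var\text{-}\!\Proj}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\LLPO}{\mathrm{LLPO}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\Lim}{\mathrm{lim}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\leqsW}{\leq_{\mathrm{sW}}}
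\newcommand{\equivsW}{\equiv_{\mathrm{sW}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{abstract}
Gherardi, Marcone and Pauly determined the Weihrauch degree of finding a
nearest, or an almost nearest, point of a closed subset of $\IR^n$, in every
dimension and for negative, positive and total information on the set. We give
a short proof of their whole classification. The lower bounds for exact
projections all come from one construction, in which a nearest point selects an
inclusion-minimal member of a family of sets of natural numbers. The upper
bounds come from minimizing sequences, from closed choice, and from locating the
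distance in a geometric progression.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A nonempty closed set $A\subseteq\IR^n$ contains a point nearest to any given
$x$. How hard it is to find one depends on what we are told about $A$: we may be
given a list of balls filling its complement (\emph{negative} information), a
dense sequence of its points (\emph{positive} information), or both
(\emph{total} information). It also depends on whether we insist on the least
distance or accept an error by a factor $1+\var$. Gherardi, Marcone and Pauly
\cite{GMP} located all the resulting problems in the Weihrauch lattice.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|l|c|}
\hline
\textbf{Projection} & \textbf{Information} & \textbf{Dimension} & \textbf{Degree} & \textbf{Proved in}\\
\hline\hline
\multirow{4}*{Exact}
& negative & $n=1$ & $\equivsW \BWT_2\times\Lim$ & \multirow{2}*{\ref{cor:onesided}}\\
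\cline{3-4}
& or positive & $n\geq2$ & $\equivsW \BWT_\IR$ & \\
\cline{2-5}
& \multirow{2}*{total} & $n=1$ & $\equivW \LLPO$ & \multirow{2}*{\ref{cor:total}}\\
\cline{3-4}
& & $n\geq2$ & $\equivsW \WKL$ & \\
\hline
\multirow{3}*{Approximate}
& negative & $n\geq1$ & $\equivsW \Ch_\IR$ & \ref{thm:approxneg}\\
\cline{2-5}
& positive & $n\geq1$ & $\equivW \Sort$ & \ref{thm:approxpos}\\
\cline{2-5}
& total & $n\geq1$ & computable & \ref{thm:approxtotal}\\
\hline
\end{tabular}\medskip
\caption{The classification of \cite{GMP}. The last three rows hold for every
real $\var>0$. The reductions from $\LLPO$ and from $\Sort$ are
strong.}\label{table}
\end{table}

Their main result is displayed in Table \ref{table}. We prove all of it again,
including the strong reductions, without using any result of \cite{GMP}. The
original proof, which is the only one we know of, proceeds largely case by case.
Ours rests on three observations.\smallskip

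The first concerns lower bounds for exact projections. These are obtained in
\cite{GMP} from six constructions.\footnote{Theorems 4.8 and 4.22, Lemmas 4.12
and 4.17, Propositions 4.14 and 4.20. Our numbering of statements in \cite{GMP}
follows the arXiv version.} The hardest one, for negative information in the
plane, follows a converging sequence of trees, counts the changes at each level,
and embeds the lexicographic order of these counts into the reals. We use a
single set, which turns a projection into the choice of an inclusion-minimal
member of a family $(S_p)_{p\in\Can}$ of subsets of $\IN$ (Lemma
\ref{lem:coding}). The three kinds of information correspond to $\Sigma^0_1$,
$\Pi^0_1$ and decidable families. The lexicographic bookkeeping disappears
because we let the bits of $p$ answer \emph{independent} questions, so that a
wrong bit can always be corrected on its own.

The second is that negative and positive information each yield a sequence whose
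cluster points are nearest points (Lemma \ref{lem:sequence}). The
Bolzano--Weierstra\ss\ upper bounds follow at once, with no need for jumps,
compositional products or conversions between representations.

The third is that, given positive information, an approximate projection only
requires the order of magnitude of the distance (Lemma \ref{lem:scale}). This
settles the positive and the total case together, and makes the auxiliary
minimum operator on $\omega+1$ of \cite{GMP} unnecessary.\smallskip

Several ingredients are borrowed. From \cite{GMP} we take the idea of storing an
answer in the direction of a nearest point, and that of carrying an instance of
$\Lim$ in alternate digits of its distance (Lemma 4.12 there). Our Theorem
\ref{thm:upper}(2), Theorem \ref{thm:approxneg} and the lower bound in Theorem
\ref{thm:approxpos} are essentially their arguments, which were already short.
Lemma \ref{lem:scale} isolates what is common to their Theorems 5.6 and 5.10.
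That $\BWT_\IR$ splits into countably many instances of $\BWT_2$ follows from the
work of Brattka, Gherardi and Marcone \cite{BGM}; we obtain what we need directly
from the classical bisection argument. Coding an enumerable set into the digits
of a real goes back to Specker \cite{Specker}, and the connection between
attaining extrema and weak K\"onig's lemma is well known
\cite[Section IV.2]{Simpson}.\smallskip

Section \ref{sec:notation} fixes the notation and lists the general facts that
we quote. Section \ref{sec:exact} proves the exact rows of Table \ref{table},
and Section \ref{sec:approx} the approximate ones.

\section{Computable analysis: notation and background}\label{sec:notation}

We use the standard notions of computable analysis, for which see
\cite{Wei00,BGP}. Points of $\IR^n$ have the Cauchy representation, and
$|\cdot|$ is the Euclidean norm.

\subsection{Representations of closed sets}\label{ssec:repr}
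Let $A\subseteq\IR^n$ be nonempty and closed. A \emph{negative name} of $A$ lists
rational open balls $B(c_j,\rho_j)$, possibly empty, with union
$\IR^n\setminus A$. Equivalently, it lets us semi-decide $y\notin A$. A
\emph{positive name} lists the rational open balls that meet $A$. Equivalently,
it gives a sequence $(a_j)_j$ whose closure is $A$. A \emph{total name} is a pair
of names, one of each kind. The equivalences are uniform \cite{BP03}.

Semi-decidable conditions are closed under both quantifiers over a computably
compact metric space, such as $\Can\times[1,2]$ or a closed rational ball: for
$\exists$ one searches a dense sequence, and for $\forall$ one searches for a
finite subcover.

Throughout, $r$ stands for $d(0,A)$. For rational $t\geq 0$, a positive name lets
us semi-decide $r<t$, which says that $|a_j|<t$ for some $j$. A negative name
lets us semi-decide $r>t$, which says that all $y$ with $|y|\leq t$ lie outside
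$A$. Hence $r$ is computable from a total name.

\subsection{Weihrauch reducibility}
For multi-valued functions $f$ and $g$ on represented spaces, $f\leqW g$ means
that a name of an instance of $f$ computes a name of an instance of $g$, any name
of any solution of which computes, together with the original name, a solution
for $f$. Both computations must be uniform. If the second one does not use the
original name, the reduction is \emph{strong} and we write $f\leqsW g$. We call
$g$ a \emph{cylinder} if $g\times\mathrm{id}\leqsW g$, where $\mathrm{id}$ is the
identity on $\IN^\IN$. In that case $f\leqW g$ implies $f\leqsW g$.

\subsection{The benchmark problems}
The degrees in Table \ref{table} are those of the following problems.
\begin{itemize}
\item $\LLPO$: given $q_0,q_1\in\IN^\IN$ with at most one nonzero entry between
  them, find $i$ with $q_i=0^\IN$.
\item $\WKL$: given an infinite binary tree, find a path.
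\item $\Ch_X$: given a negative name of a nonempty closed subset of $X$, find one
  of its points.
\item $\Lim$: given a convergent sequence in $\IN^\IN$, find its limit. The same
  problem for $\IR$ is $\Lim_\IR$.
\item $\BWT_X$: given a sequence in $X$ with relatively compact range, find a
  cluster point. Here $X$ is $\IR^n$ or $2=\{0,1\}$.
\item $\Sort$, from \cite{NP}: given a binary sequence with
  $m\in\IN\cup\{\infty\}$ zeros, output $0^m1^\IN$, to be read as $0^\IN$ if
  $m=\infty$.
\end{itemize}
We also use $\widehat{\LPO}$, in the form: given an enumeration of
$W\subseteq\IN$, find the characteristic function of $W$. We quote only the
following standard facts about these problems.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item $\Lim\equivsW\Lim_\IR\equivsW\widehat{\LPO}$ and $\Ch_2\equivsW\LLPO$
  \cite[Section 3]{BGM}.
\item $\Ch_X\leqW\WKL$ for every computably compact metric space $X$
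  \cite[Corollary 4.2]{BdBP}, \cite[Fact 3.4]{BGM}.
\item $\Ch_{\IR^n}\equivW\Ch_\IR$ \cite[Corollary 4.9]{BdBP} and
  $\BWT_{\IR^n}\equivW\BWT_\IR$ \cite[Section 11]{BGM} for $n\geq1$.
\item $\WKL$, $\Ch_\IR$, $\Lim$ and $\BWT_\IR$ are cylinders
  \cite[Section 3 and Corollary 11.13]{BGM}. Hence so is $\BWT_2\times\Lim$.
\end{enumerate}
\end{fact}

\section{Exact projection operators}\label{sec:exact}

\begin{definition}
A \emph{projection point} of $x\in\IR^n$ onto a nonempty closed
$A\subseteq\IR^n$ is a point $y\in A$ with $|x-y|=d(x,A)$. The problems
$\Proj^-_{\IR^n}$, $\Proj^+_{\IR^n}$ and $\Proj_{\IR^n}$ ask for such a point,
given $x$ and, respectively, a negative, positive or total name of $A$. A
statement about $\Proj^\pm_{\IR^n}$ is asserted for each of the two signs.
\end{definition}

The translate $A-x$ is computable from $x$ and $A$ in each representation. So in
proving upper bounds for $\leqW$ we may assume $x=0$, and add $x$ back at the
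end. Our lower bounds also use only $x=0$.

\begin{lemma}\label{lem:sequence}
From a negative name of $A$, and also from a positive one, we can compute a
sequence $(y_s)_s$ in $\IQ^n$ such that $|y_s|\to r$ and every cluster point of
$(y_s)_s$ is a projection point of $0$ onto $A$.
\end{lemma}
\begin{proof}
It is enough to ensure that $\limsup_s|y_s|\leq r$ and that all cluster points
lie in $A$. Indeed the sequence is then bounded and all its cluster points have
norm $r$.

Given a positive name, compute rational $2^{-s}$-approximations of
$a_0,\dots,a_s$ and let $y_s$ be one of least norm. Then $d(y_s,A)\leq2^{-s}$,
and $\limsup_s|y_s|\leq|a_j|$ for every $j$.

Given a negative name, search the lattice $\frac{2^{-s}}{n}\IZ^n$ in order of
increasing norm for a point $y_s$ satisfying the decidable condition
\[
|y_s-c_j|\geq\rho_j-2^{-s}\qquad\text{for all }j\leq s.
\]
Some lattice point is within $2^{-s}$ of a projection point, and it satisfies the
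condition. So the search ends, with $|y_s|\leq r+2^{-s}$. A cluster point $y$ has
$|y-c_j|\geq\rho_j$ for all $j$, that is, $y\in A$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $n\geq1$:
\begin{enumerate}
\item $\Proj^\pm_{\IR^n}\leqW\BWT_\IR$, and $\Proj^\pm_\IR\leqW\BWT_2\times\Lim$;
\item $\Proj_{\IR^n}\leqW\WKL$, and $\Proj_\IR\leqW\LLPO$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply $\BWT_{\IR^n}\equivW\BWT_\IR$ to the sequence of Lemma
\ref{lem:sequence}. If $n=1$, use instead $\Lim_\IR$ to obtain
$r=\lim_s|y_s|$, and $\BWT_2$ to obtain $\sigma\in\{-1,1\}$ such that
$y_s=\sigma|y_s|$ for infinitely many $s$. Then $\sigma r$ is a cluster point.

(2) Let $\Theta$ be the unit sphere of $\IR^n$. Compute $r$, and then a negative
name of the nonempty closed set $\set{\theta\in\Theta}{r\theta\in A}$. Any of its
points $\theta$ gives a projection point $r\theta$. Thus
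$\Proj_{\IR^n}\leqW\Ch_\Theta\leqW\WKL$, and for $n=1$ we have
$\Ch_\Theta\equivW\Ch_2\equivW\LLPO$.
\end{proof}

We turn to the construction behind the lower bounds. Identify subsets of $\IN$
with elements of $\Can$, and put
\[
\iota(S):=\sum_{k\in S}3^{-k-1}\in[0,\tfrac12].
\]
This map is computable, has a computable inverse on its range, and is strictly
increasing with respect to inclusion. To $p\in\Can$ assign the unit vector
\[
e(p):=\begin{cases}
(-1)^{p(0)} & \text{if }n=1,\\
(\cos\iota(p),\sin\iota(p),0,\dots,0) & \text{if }n\geq2.
\end{cases}
\]
From $e(p)$ we can compute $p(0)$ if $n=1$, and the whole of $p$ if $n\geq2$.

By a \emph{family} we mean a continuous map $p\mapsto S_p$ from $\Can$ to $\Can$.
Our families depend on the instance of the problem being reduced. A family is
$\Sigma^0_1$, $\Pi^0_1$ or \emph{decidable} if the relation $k\in S_p$ is so,
uniformly in $k$, $p$ and a name of that instance. We call $p$ \emph{optimal} if
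no member of the family is a proper subset of $S_p$.

\begin{lemma}\label{lem:coding}
Given a family $(S_p)_p$, let
\[
A:=\set{t\,e(p)}{p\in\Can,\ 1+\iota(S_p)\leq t\leq2}.
\]
\begin{enumerate}
\item From any projection point of $0$ onto $A$, with no other input, we can
  compute the pair $(S_p,e(p))$ for some optimal $p$.
\item If the family is $\Sigma^0_1$, $\Pi^0_1$ or decidable, we can compute,
  respectively, a negative, positive or total name of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $A$ is nonempty and compact, being a continuous image of a nonempty
closed subset of $\Can\times[1,2]$.

(1) A point of least norm has the form $y=(1+\iota(S_p))\,e(p)$, where $p$
minimizes $\iota(S_p)$. Such a $p$ is optimal, and $S_p=\iota^{-1}(|y|-1)$,
$e(p)=y/|y|$.

(2) Let $(p,t)$ range over $\Can\times[1,2]$. For a point $y$ and an open ball
$B$,
\begin{align*}
y\notin A &\iff \forall(p,t)\ \big(t<1+\iota(S_p)\ \text{ or }\ t\,e(p)\neq y\big),\\
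B\cap A\neq\emptyset &\iff \exists(p,t)\ \big(t>1+\iota(S_p)\ \text{ and }\ t\,e(p)\in B\big).
\end{align*}
The inequality in the second line may be taken strict because $B$ is open and
$1+\iota(S_p)<2$. For a $\Sigma^0_1$ family we can approximate $\iota(S_p)$ from
below, so the first condition is semi-decidable. For a $\Pi^0_1$ family we can
approximate it from above, so the second one is. A decidable family is of both
kinds.
\end{proof}

\subsection{Exact negative and positive projection operators}

The next lemma says that one projection decides countably many two-way elections,
in each of which the votes arrive one at a time.

\begin{lemma}\label{lem:votes}
Suppose we are given an enumeration of $W\subseteq\IN$, and numbers
$v_{j,i}\in\IN\cup\{\infty\}$ for $j\in\IN$ and $i\in2$, presented so that
$k<v_{j,i}$ is semi-decidable. Then we can compute an instance of
$\Proj^\pm_{\IR^n}$ any solution of which computes, with no other input, the
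characteristic function of $W$ and $e(p)$ for some $p$ satisfying
\[
v_{j,p(j)}\geq v_{j,1-p(j)}\qquad\text{for all }j.
\]
\end{lemma}
\begin{proof}
Consider the $\Sigma^0_1$ family
\[
U_p:=\set{2k}{k\in W}\cup\set{2\langle j,k\rangle+1}{k<v_{j,p(j)}}.
\]
Apply Lemma \ref{lem:coding} to $S_p:=U_{1-p}$ for negative information, where
$1-p$ is $p$ with all bits flipped, and to $S_p:=\IN\setminus U_p$ for positive
information. In both cases the even part of $S_p$ gives $W$. If
$v_{j,p(j)}<v_{j,1-p(j)}$, then flipping the single bit $p(j)$ strictly shrinks
$U_{1-p}$ and strictly enlarges $U_p$. So in both cases $p$ is not optimal.
\end{proof}

\begin{theorem}\label{thm:lower}
$\BWT_2\times\Lim\leqsW\Proj^\pm_\IR$, and $\BWT_\IR\leqsW\Proj^\pm_{\IR^n}$ for
$n\geq2$.
\end{theorem}
\begin{proof}
For the first claim replace $\Lim$ by $\widehat{\LPO}$. Given a binary sequence
and an enumeration of $W$, let $v_{j,i}$ be, for every $j$, the number of
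occurrences of $i$ in the sequence. Lemma \ref{lem:votes} returns the
characteristic function of $W$ and a bit $p(0)$ which occurs at least as often as
the other bit, hence infinitely often.

For the second claim let $(x_s)_s$ be a bounded sequence of reals. Compute
rationals $b_s$ within $2^{-s-2}$ of $\arctan x_s$. They lie in $I_0:=[-2,2)$.
Recursively, let $I_{2j+1}$ and $I_{2j+2}$ be the two half-open halves of $I_j$.
Let $v_{j,i}$ be the number of $s$ with $b_s\in I_{2j+1+i}$, and let
$W:=\emptyset$. As $n\geq2$, Lemma \ref{lem:votes} returns the whole of $p$, which
selects for every $I_j$ a half containing at least as many terms as the other
half. Start at $I_0$ and repeatedly pass to the selected half. By induction each
interval we visit contains $b_s$ for infinitely many $s$, so these intervals
compute a cluster point $b$ of $(b_s)_s$. Since $(x_s)_s$ is bounded,
$|b|<\frac\pi2$ and $\tan b$ is a cluster point of $(x_s)_s$.
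\end{proof}

\begin{corollary}\label{cor:onesided}
$\Proj^\pm_\IR\equivsW\BWT_2\times\Lim$, and $\Proj^\pm_{\IR^n}\equivsW\BWT_\IR$
for $n\geq2$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:upper}(1) and \ref{thm:lower} with Fact \ref{fact}(4).
\end{proof}

\subsection{Exact total projection operators}

\begin{proposition}\label{prop:total}
$\LLPO\leqsW\Proj_\IR$, and $\WKL\leqsW\Proj_{\IR^n}$ for $n\geq2$.
\end{proposition}
\begin{proof}
Given an instance $(q_0,q_1)$ of $\LLPO$, or an infinite binary tree $T$, apply
Lemma \ref{lem:coding} to the decidable family
\[
S_p:=\set{k}{q_{p(0)}(k)\neq0},\qquad\text{respectively}\qquad
S_p:=\set{k}{p{\restriction}k\notin T}.
\]
Each family has $\emptyset$ as a member, so an optimal $p$ has $S_p=\emptyset$.
Thus $p(0)$ solves $\LLPO$ in the first case, and $p$ is a path of $T$ in the
second.
\end{proof}

\begin{corollary}\label{cor:total}
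$\Proj_\IR\equivW\LLPO$, and $\Proj_{\IR^n}\equivsW\WKL$ for $n\geq2$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:upper}(2) and Proposition \ref{prop:total} with Fact
\ref{fact}(4).
\end{proof}

\begin{remark}
The set in Lemma \ref{lem:coding} lies in the closed ball of radius $2$ about the
origin. So the exact operators keep their degrees when restricted to compact sets
given with a bound. This recovers, for $\equivW$, Theorem 4.6 of \cite{GMP}.
\end{remark}

\section{Approximate projections}\label{sec:approx}

\begin{definition}
Fix a real $\var>0$. An \emph{$\var$-projection point} of $x$ onto $A$ is a point
$y\in A$ with $|x-y|\leq(1+\var)\,d(x,A)$. The problems $\eProj^-_{\IR^n}$,
$\eProj^+_{\IR^n}$ and $\eProj_{\IR^n}$ ask for such a point, given $x$ and,
respectively, a negative, positive or total name of $A$.
\end{definition}

For upper bounds we again assume $x=0$. We also assume that $\var$ is rational,
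since decreasing $\var$ only removes solutions.

\subsection{Approximate negative projection operators}

\begin{theorem}\label{thm:approxneg}
$\eProj^-_{\IR^n}\equivsW\Ch_\IR$ for all $\var>0$ and $n\geq1$.
\end{theorem}
\begin{proof}
To choose a point of $A\subseteq\IR$, take the first coordinate of an
$\var$-projection point of $0$ onto $A\times\{0\}^{n-1}$.

Conversely, from a negative name of $A\subseteq\IR^n$ compute rationals
$r_s\geq0$ with supremum $r$, and then a negative name of
\[
D:=\set{(y,s)\in A\times\IN}{|y|\leq(1+\var)\,r_s}\subseteq\IR^{n+1}.
\]
Some $s$ has $(1+\var)\,r_s\geq r$, also when $r=0$, so $D\neq\emptyset$. If
$(y,s)\in D$, then $y$ is an $\var$-projection point. Hence
$\eProj^-_{\IR^n}\leqW\Ch_{\IR^{n+1}}$, and Fact \ref{fact}(3) and (4) complete
the proof.
\end{proof}

\subsection{Approximate positive and total projection operators}

Fix a rational $\lambda\in(0,1)$ with $\lambda^{-2}\leq1+\var$. Given a positive
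name of $A$, compute an integer $M>|a_0|$ and put $t_k:=M\lambda^k$, so that
$r<t_0$. We say that $m\in\IN\cup\{\infty\}$ is a \emph{scale} if either $m$ is
finite and $t_{m+2}\leq r<t_m$, or $m=\infty$ and $r=0$.

\begin{lemma}\label{lem:scale}
From a positive name of $A$ and the sequence $0^m1^\IN$, where $m$ is a scale, we
can compute an $\var$-projection point of $0$ onto $A$.
\end{lemma}
\begin{proof}
For each finite $k\leq m$ we have $r<t_k$, so a search through $(a_j)_j$ finds a
point $z_k\in A$ with $|z_k|<t_k$. If $m$ is finite, let $y:=z_m$; then
$|y|<t_m=\lambda^{-2}t_{m+2}\leq(1+\var)\,r$. If $m=\infty$, let $y:=0$; then
$y\in A$ because $r=0$. Either way $y$ is an $\var$-projection point.

The first $k$ bits of $0^m1^\IN$ determine $\min(k,m)$, so we can compute
$z_{\min(k,m)}$. This point equals $y$ if $k\geq m$, and otherwise both it and
$y$ have norm less than $t_k$. Thus $|z_{\min(k,m)}-y|<2t_k$ for every $k$, which
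lets us compute $y$.
\end{proof}

\begin{theorem}\label{thm:approxpos}
$\Sort\leqsW\eProj^+_{\IR^n}\leqW\Sort$ for all $\var>0$ and $n\geq1$.
\end{theorem}
\begin{proof}
For the upper bound, try to verify $r<t_1$, then $r<t_2$, and so on. Write a $0$
at each success and a $1$ at every other step of the computation. The number of
zeros written is $m=\sup\set{k}{r<t_k}$, which is a scale. Apply $\Sort$ and
Lemma \ref{lem:scale}.

For the lower bound fix an integer $b>1+\var$. Given a binary sequence with $m$
zeros, let $m_j$ be the number of zeros among its first $j$ bits, and let $A$ be
the closure of the sequence $a_j:=(b^{-m_j},0,\dots,0)$. Then $r=b^{-m}$, where
$b^{-\infty}:=0$. As $b>1+\var$, the only $\var$-projection point of $0$ onto $A$
is $y=(b^{-m},0,\dots,0)$. Now $|y|\leq b^{-k-1}$ if $k<m$, and $|y|\geq b^{-k}$
otherwise. So $y$ alone decides whether $k<m$ for each $k$, that is, it computes
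$0^m1^\IN$.
\end{proof}

\begin{theorem}\label{thm:approxtotal}
$\eProj_{\IR^n}$ is computable for all $\var>0$ and $n\geq1$.
\end{theorem}
\begin{proof}
Compute $r$. For $k=0,1,\dots$ in turn, wait until one of $r<t_{k+1}$ and
$r>t_{k+2}$ is verified; at least one of them holds. In the first case write $0$
and pass to $k+1$. In the second, write $1$ forever. The output is $0^m1^\IN$ for
a scale $m$, and Lemma \ref{lem:scale} applies.
\end{proof}

\end{document}
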